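# Densest Subgraphs of a Dense Erdős–Rényi Graph. A Short Proof and the Correct Error Term

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of El Cheairi and Gamarnik states that for $K=n^\alpha$, $\alpha\in(0,1)$, the densest $K$-node subgraph of $\mathbb G(n,1/2)$ has $\frac14K^2+\frac{1+o(1)}2K^{3/2}\sqrt{\log(n/K)}$ edges with high probability. We prove this in about a page, for every $\alpha$ and for arbitrary sub-Gaussian weights. A comparison with a model whose weights sit on the nodes replaces the second moment method.

Their paper also states finer error bounds in three ranges of $\alpha$. We prove these bounds for $\alpha\le1/9$ and show that they are false for every $\alpha>1/9$. In that range the optimum lies below the first moment prediction by $K^{3/2}(K/n)^{1/8}$, up to logarithmic factors.

## 1. Introduction.

How many edges can $K$ nodes of the random graph $\mathbb G(n,1/2)$ span? For $K$ of order $\log n$ the answer follows from the work of Balister, Bollobás, Sahasrabudhe and Veremyev [BBSV]. For $K$ of order $n$ the question belongs to spin glass theory [GJS]. In between, for $K=n^\alpha$, a union bound suggests the value

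$$\frac{K^2}4+\frac{1+o(1)}2K^{3/2}\sqrt{\log(n/K)}.\tag{1}$$

Gamarnik and Zadik [GZ] proved (1) for $\alpha<1/2$ by a truncated second moment method. A related Gaussian model was studied in [BWZ]. El Cheairi and Gamarnik [EG] treat all $\alpha\in(0,1)$. They derive (1) from explicit error bounds, obtained by long second moment computations in three ranges of $\alpha$. They pass to general weights by averaging Lindeberg's method over all orderings of the edges. References to [EG] are to the arXiv version.

Our first result is a short proof of (1) for all $\alpha$, together with a stronger form of the universality theorem of [EG]. The whole proof is Section 4. It rests on the observation that, for Gaussian weights, moving the randomness from the edges to the nodes can only increase covariances. By Slepian's inequality the node model gives a lower bound. That model is solved by choosing heavy nodes, and its value already matches the union bound. The proof needs no joint tail estimates, no sums over overlaps and no case distinction in $\alpha$.

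Sections 5–7 concern the finer error bounds and are not needed for (1). These bounds cannot be proved as stated, because they hold exactly when $\alpha\le1/9$. We prove them in that range. For larger $\alpha$ we disprove them and find the true error up to logarithmic factors.

The reason for the threshold is as follows. Condition a $K$-set to be as dense as the union bound allows. Then about $K(K/n)^{1/8}$ of its nodes can be exchanged for better nodes from outside. Once $\alpha>1/9$ this number is large, so such a set is very unlikely to be even a local maximum.

Several ideas come from earlier work.

- Comparing a quadratic Gaussian process with a linear one is a classical device, although we have not seen it used for (1).
- Bounding Lindeberg's error terms by Gibbs probabilities goes back to Talagrand [T2]; see also [C, S]. Our interpolation is a continuous version of the random ordering in [EG].
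- The exponent $1/9$ appears in the work of Hajek, Wu and Xu [HWX] on a planted model, where it separates weak from exact recovery. The comparison of inside and outside degrees behind it is the one we use.
- Our truncation is a relative of the flatness conditions in [BBSV, GZ].
- Amplifying a weak second moment bound by concentration is due to Frieze [Fr], and is also used in [EG].

Throughout, $\alpha$ and the weight distribution are fixed, and implicit constants may depend on them. Logarithms are natural, $n$ is large, and w.h.p. means with probability tending to one. We write $\mathcal R$ for the uniform distribution on $\{\pm1\}$ and $\mathcal N$ for the standard normal distribution. A distribution is sub-Gaussian if its tails are bounded by $Ce^{-cu^2}$ for some $C,c>0$.

## 2. Problem Formulation and the Main Results.

Let $K=\lfloor n^\alpha\rfloor$. Let $Z_{ij}=Z_{ji}$, $1\le i<j\le n$, be i.i.d. with a distribution $\mathcal D$, and put

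$$Z_S=\sum_{i<j,\ i,j\in S}Z_{ij},\qquad \Psi^{\mathcal D}_K=\max_{S\subset[n],\,|S|=K}Z_S .$$

We abbreviate

$$N=\binom K2,\qquad M=\binom nK,\qquad \lambda=\log\frac nK,\qquad \kappa=K\Big(\frac Kn\Big)^{1/8}.$$

Then $\lambda=\Theta(\log n)$ and $K\lambda\le\log M\le K(\lambda+1)$. Also $\kappa=Ke^{-\lambda/8}=ne^{-9\lambda/8}\sim n^{(9\alpha-1)/8}$.

For $0\le\Delta\le K$ define the level

$$t_\Delta=\sqrt{2N(\log M-\Delta)}.$$

The three benchmarks of [EG] are $V=t_0$, $U=t_{\frac12\log(K\lambda)}$ and $L=t_{\log K}$. Uniformly in $\Delta,\Delta'\in[0,K]$,

$$\frac{t_\Delta}N=2\sqrt{\frac\lambda K}\,\big(1+O(1/\lambda)\big),\qquad t_\Delta-t_{\Delta'}=\frac{2N(\Delta'-\Delta)}{t_\Delta+t_{\Delta'}}=\frac{1+o(1)}2(\Delta'-\Delta)\sqrt{\frac K\lambda}.\tag{2}$$

In particular $V\sim K^{3/2}\sqrt\lambda$, and $L$ and $U$ are within $O(\sqrt{K\log n})$ of $V$.

### 2.1 Asymptotics and Universality

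**Theorem 2.1.** *Let $\alpha\in(0,1)$, and let $\mathcal D$ be sub-Gaussian with mean $0$ and variance $1$. Then*

1. $\mathbb E\Psi^{\mathcal N}_K=(1+o(1))K^{3/2}\sqrt{\log(n/K)}$;
2. $\mathbb E\Psi^{\mathcal D}_K=\mathbb E\Psi^{\mathcal N}_K+O(K^{4/3}\log^{2/3}n)$;
3. $\Psi^{\mathcal D}_K=\mathbb E\Psi^{\mathcal D}_K+O(K\log n)$ *w.h.p.*

*Consequently $\Psi^{\mathcal D}_K=(1+o(1))K^{3/2}\sqrt{\log(n/K)}$ w.h.p.*

The map $z\mapsto(1+z)/2$ gives $\Psi_K^{\mathrm{Bern}(1/2)}=\frac12N+\frac12\Psi^{\mathcal R}_K$, so (1) follows. Parts 2 and 3 contain the universality theorem of [EG]. That theorem has error $O(K^{4/3}\log^{7/6}n)$, and it gives a w.h.p. statement only for bounded weights.

### 2.2 The Error Term for the Rademacher and Gaussian Disorder

**Theorem 2.2.** *Let $\alpha\in(0,1)$ and $a_n\to\infty$. Then w.h.p.*

$$V-O\Big((1+\kappa)\sqrt{K\log^3n}\Big)\le\Psi^{\mathcal R}_K\le U,$$

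$$V-O\Big((1+\kappa)\sqrt{K\log^3n}\Big)\le\Psi^{\mathcal N}_K\le U+a_n\sqrt{K/\log n}.$$

*If $\alpha\le1/9$, then also $\Psi_K^{\mathcal N}\ge U-a_n\sqrt{K/\log n}$ w.h.p.*

This contains all the upper bounds in [EG, Sections 2.1 and 2.2]. For $\alpha\le1/9$ we have $\kappa\le1$, so it contains the lower bounds stated there as well. For larger $\alpha$ the factor $\kappa$ is necessary.

**Theorem 2.3.** *Let $\alpha\in(1/9,1)$ and $\mathcal D\in\{\mathcal R,\mathcal N\}$. There is $c>0$ such that w.h.p.*

$$\Psi^{\mathcal D}_K\le V-c\,\frac{\kappa\sqrt K}{\log n}.$$

The table compares this with the bounds stated in [EG], ignoring logarithmic factors in the last column.

| Range of $\alpha$ | Bound on $V-\Psi^{\mathcal R}_K$ stated in [EG] | Factor by which $\kappa\sqrt K$ exceeds it |
|---|---|---|
| $(1/9,1/2)$ | $O(\sqrt{K\log^3n})$ | $n^{(9\alpha-1)/8}$ |
| $[1/2,2/3)$ | $O(K\log n)$ | $n^{(5\alpha-1)/8}$ |
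| $[2/3,1)$ | $O(K^{5/2}n^{-1}\sqrt{\log n})$ | $n^{7(1-\alpha)/8}$ |

So these bounds and their Gaussian counterparts fail for every $\alpha>1/9$. The conjecture of [EG] that the error is $o(K\log n)$ for $\alpha\in[1/2,2/3)$ fails too. Remark 7.1 locates the faulty step.

We do not study the overlap gap property here. Its derivation in [EG] uses the estimate $\Psi^{\mathcal R}_K\ge V-o(K\log n)$. By Theorems 2.2 and 2.3, that estimate is true for $\alpha<1/5$ and false for $\alpha>1/5$.

## 3. Preliminary Results.

We use only the following general facts. Theorem 2.1 needs just the first two.

### 3.1 Comparison and Variance Bounds.

**(F1) Slepian's inequality** [BLM, Chapter 13]. Let $X,Y$ be centered Gaussian vectors with $\mathbb EX_a^2=\mathbb EY_a^2$ and $\mathbb EX_aX_b\le\mathbb EY_aY_b$ for all $a,b$. Then $\mathbb E\max X_a\ge\mathbb E\max Y_a$. We also recall that the maximum of $q$ independent standard normals has mean $(1+o(1))\sqrt{2\log q}$.

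**(F2) The Efron–Stein inequality** [BLM, Theorem 3.1]. Let $F$ be a square integrable function of independent variables, and let $F^{(a)}$ be its value after the $a$-th variable is resampled. Then $\operatorname{Var}F\le\sum_a\mathbb E(F-F^{(a)})_+^2$.

### 3.2 Tail Bounds.

In (F3)–(F5) the coordinates are i.i.d. with distribution $\mathcal R$ or $\mathcal N$, and $u\ge0$.

**(F3) Hoeffding's inequality** [H]. A sum of $m$ coordinates is at least $u$ with probability at most $e^{-u^2/(2m)}$. Given that $N$ coordinates sum to $s$, the sum of $m$ specified ones among them is at most $ms/N-u$ with probability at most $e^{-u^2/(2m)}$.

For $\mathcal R$ the second statement is the bound for sampling without replacement. For $\mathcal N$ both sums are normal with variance at most $m$, so for $u>0$ both bounds also hold with the extra factor $\sqrt m/u$.

**(F4) Hypercontractivity** [O, Sections 9.5 and 11.1]. Let the pairs $(x_a,x'_a)$ be i.i.d. with correlation $\rho\in[0,1]$, and jointly normal in the case $\mathcal N$. Then $\mathbb P(x\in E,\,x'\in E)\le\mathbb P(x\in E)^{2/(1+\rho)}$ for every measurable set $E$.

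**(F5) Concentration** ([T1] for $\mathcal R$, [BLM, Chapter 10] for $\mathcal N$). A convex function of the coordinates that is $\sigma$-Lipschitz in the Euclidean norm differs from its median by $u$ or more with probability at most $4e^{-u^2/(16\sigma^2)}$.

**(F6) The de Moivre–Laplace theorem** [B, Chapter 1]. Consider a sum of $m$ i.i.d. variables that are either normal, or $\pm1$-valued with mean in $[-\frac12,\frac12]$. Let $m\to\infty$ and $1\le x=o(m^{1/6})$. The sum exceeds its mean by more than $x$ standard deviations with probability $\Theta(x^{-1}e^{-x^2/2})$. The same holds for the lower tail.

**(F7) Finner's inequality** [Fi]. Let each event $E_v$ be determined by a subset of a family of independent variables, with each variable lying in at most two of the subsets. Then $\mathbb P(\bigcap_vE_v)\le\prod_v\mathbb P(E_v)^{1/2}$.

## 4. Asymptotics and Universality. Proof of Theorem 2.1.

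For $\beta>0$ and an array of weights $z=(z_{ij})$, let $f(z)=\beta^{-1}\log\sum_{|S|=K}e^{\beta z_S}$. Then

$$\max_Sz_S\le f(z)\le\max_Sz_S+\beta^{-1}\log M.\tag{3}$$

### 4.1 Gaussian Disorder.

By (3) and Jensen's inequality, $\mathbb E\Psi_K^{\mathcal N}\le\beta^{-1}\log M+\beta N/2$. Taking $\beta=V/N$ gives $\mathbb E\Psi^{\mathcal N}_K\le V\sim K^{3/2}\sqrt\lambda$.

For the lower bound, put independent standard normals $g_1,\dots,g_n$ on the nodes and let

$$Y_S=\sqrt{\frac{K-1}2}\,\sum_{i\in S}g_i .$$

If two $K$-sets $S,T$ share $\ell$ nodes, then

$$\mathbb EZ_SZ_T=\frac{\ell(\ell-1)}2\le\frac{\ell(K-1)}2=\mathbb EY_SY_T,$$

with equality when $S=T$. So $\mathbb E\Psi^{\mathcal N}_K\ge\mathbb E\max_SY_S$ by (F1). Take $K$ disjoint blocks of $\lfloor n/K\rfloor$ nodes and choose the heaviest node in each. This gives

$$\mathbb E\max_SY_S\ge\sqrt{\frac{K-1}2}\cdot K\cdot(1-o(1))\sqrt{2\lambda}=(1-o(1))K^{3/2}\sqrt\lambda,$$

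which proves part 1.

### 4.2 General Disorder.

Now let $\beta\le1$. The derivative $\pi_{ij}=\partial_{ij}f$ is the probability that $i,j\in S$ when $S$ is drawn with weight proportional to $e^{\beta z_S}$. Every $S$ contains $N$ pairs, and $\partial_{ij}\pi_{ij}=\beta\pi_{ij}(1-\pi_{ij})$. Hence

$$\sum_{i<j}\pi_{ij}=N,\qquad|\partial_{ij}^3f|\le\beta^2\pi_{ij},\qquad|\partial_{ij}\log\pi_{ij}|\le1.\tag{4}$$

For $s\in[0,1]$, let $W$ have i.i.d. entries drawn from the mixture $s\mathcal D+(1-s)\mathcal N$. Write $W^{ij\to u}$ for $W$ with entry $ij$ set to $u$. The function $F(s)=\mathbb Ef(W)$ is a polynomial in $s$, and the product rule gives

$$F'(s)=\sum_{i<j}\mathbb E\big[f(W^{ij\to\xi})-f(W^{ij\to g})\big],$$

where $\xi\sim\mathcal D$ and $g\sim\mathcal N$ are independent of $W$.

Expand $u\mapsto f(W^{ij\to u})$ to second order at $0$. By (4), the remainder is at most $\frac16\beta^2|u|^3e^{|u|}\pi_{ij}(W^{ij\to0})$ in absolute value. The Taylor polynomials cancel in expectation, since $\xi$ and $g$ have the same first two moments. Both variables are sub-Gaussian, so

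$$|F'(s)|\le C\beta^2\sum_{i<j}\mathbb E\pi_{ij}(W^{ij\to0}).$$

By (4), independence, Jensen's inequality and $\mathbb E|W_{ij}|\le1$,

$$\mathbb E\pi_{ij}(W)\ge\mathbb Ee^{-|W_{ij}|}\cdot\mathbb E\pi_{ij}(W^{ij\to0})\ge e^{-1}\,\mathbb E\pi_{ij}(W^{ij\to0}).$$

Summing over pairs gives $|F'(s)|\le eC\beta^2N$. Together with (3), this yields

$$|\mathbb E\Psi_K^{\mathcal D}-\mathbb E\Psi_K^{\mathcal N}|\le eC\beta^2N+\beta^{-1}\log M.$$

The choice $\beta=(\lambda/K)^{1/3}$ proves part 2.

### 4.3 Concentration.

Let $S^*$ be an optimal set. Replacing $Z_{ij}$ by an independent copy $Z'_{ij}$ lowers the optimum by at most $|Z_{ij}-Z'_{ij}|\,\mathbf 1\{i,j\in S^*\}$. Apply (F2) and average over the copies:

$$\operatorname{Var}\Psi^{\mathcal D}_K\le\mathbb E\sum_{i<j,\ i,j\in S^*}(Z_{ij}^2+1)\le N\Big(1+\mathbb E\max_{i<j}Z_{ij}^2\Big)=O(K^2\log n).$$

The last step uses the sub-Gaussian tails. Chebyshev's inequality gives part 3. The errors in parts 2 and 3 are $o(K^{3/2})$, so Theorem 2.1 is proved. ∎

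## 5. The Error Term. Preliminary Estimates.

From now on $\mathcal D\in\{\mathcal R,\mathcal N\}$ and $\Psi=\Psi_K^{\mathcal D}$. The letters $S,T$ denote $K$-sets, and their *distance* is $|S\setminus T|$. We write

$$t=t_\Delta,\qquad p=\mathbb P(Z_S\ge t),\qquad\mu=Mp,\qquad b=\sqrt{K\lambda}.$$

All estimates are uniform in $\Delta\in[0,K]$.

### 5.1 The First Moment.

**Lemma 5.1.** *For $\mathcal R$ we have $\log\mu=\Delta-\frac23\lambda^2+O(\lambda)$. For $\mathcal N$ we have $\log\mu=\Delta-\frac12\log(K\lambda)+O(1)$.*

*Proof.* By definition $Me^{-t^2/(2N)}=e^\Delta$. The Gaussian case follows from the normal tail estimate, since $t/\sqrt N=\Theta(\sqrt{K\lambda})$.

For $\mathcal R$, put $u=t/N$. The standard entropy bounds for the binomial distribution give

$$(N+1)^{-1}e^{-NI(u+2/N)}\le p\le e^{-NI(u)},$$

where

$$I(u)=\tfrac{1+u}2\log(1+u)+\tfrac{1-u}2\log(1-u)=\tfrac{u^2}2+\tfrac{u^4}{12}+O(u^6).$$

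By (2), both $NI(u)$ and $NI(u+2/N)$ equal $t^2/(2N)+\frac23\lambda^2+O(\lambda)$. Finally, $\log(N+1)=O(\lambda)$. ∎

### 5.2 Nearby Sets.

Let $J=\lfloor\lambda\kappa\rfloor$, except that $J=0$ when $\mathcal D=\mathcal N$ and $\alpha\le1/9$.

**Lemma 5.2.** *There is $\epsilon=\epsilon(\alpha)>0$ with the following property. Fix $S$. Conditionally on $Z_S\ge t$, w.h.p. $Z_S>Z_T$ for every $T$ with $J<|S\setminus T|\le\epsilon K$.*

*Proof.* Condition on $Z_S=s$, for any $s\ge t$. Weights outside $S$ are unaffected. Write $T=(S\setminus A)\cup B$, where $A\subset S$, $B\cap S=\emptyset$ and $|A|=|B|=j$. With $Z(A,B)=\sum_{v\in A,\,w\in B}Z_{vw}$ we have

$$Z_T-Z_S=(Z_{S\cup B}-Z_S)-(Z_S-Z_{S\setminus A})-Z(A,B).$$

Put $y=j/K$ and $\eta=\sqrt{6y\log n/\lambda}=O(\sqrt y)$. Assume $y\le\epsilon_0$, where the constant $\epsilon_0\le1/8$ is small enough that $\eta\le1/2$. If $Z_T\ge Z_S$, then one of the following three events occurs. We bound each by (F3).

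**(a)** $Z_S-Z_{S\setminus A}\le\frac32jb$. The left side is a sum of between $(1-y)jK$ and $jK$ weights inside $S$. By (2), its conditional mean is at least $(2-O(y+1/\lambda))jb$. So the probability is at most $\exp(-j\lambda/8+O(j+j\lambda y))$. The event depends only on $A$, for which there are at most $(eK/j)^j$ choices.

**(b)** $Z_{S\cup B}-Z_S\ge(\frac32-\eta)jb$. The left side is a sum of at most $(1+y)jK$ unconditioned weights. So the probability is at most $\exp(-9j\lambda/8+O(j\lambda\sqrt y))$. The event depends only on $B$, for which there are at most $(en/j)^j$ choices.

**(c)** $-Z(A,B)\ge\eta jb=j\sqrt{6j\log n}$. The left side is a sum of $j^2$ unconditioned weights, so the probability is at most $n^{-3j}$. There are at most $n^{2j}$ choices of $(A,B)$.

Recall that $Ke^{-\lambda/8}=ne^{-9\lambda/8}=\kappa$. Hence the probability that some $T$ at distance $j$ has $Z_T\ge Z_S$ is at most

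$$n^{-j}+2r_j^{\,j},\qquad\text{where } r_j=C\,\frac\kappa j\,e^{C\lambda\sqrt{j/K}}$$

and $C$ depends only on $\alpha$. Choose $\epsilon\le\epsilon_0$ with $C\sqrt\epsilon\le1/16$. Then

$$r_j=O(\kappa/j)\ \text{ for } j\le K/\lambda^2,\qquad r_j\le C\lambda^2e^{-\lambda/16}\ \text{ for } K/\lambda^2<j\le\epsilon K.$$

So $r_j=o(1)$ uniformly over $\lambda\kappa<j\le\epsilon K$, and the probabilities sum to $o(1)$ over this range.

It remains to treat $\mathcal D=\mathcal N$ with $\alpha\le1/9$. Here $\kappa\le1$, so $\sum_{1\le j\le\epsilon K}r_j^{\,j}=O(1)$. The Gaussian form of (F3) improves the bounds in (a) and (b) by a factor $O(\lambda^{-1/2})$. The probabilities therefore sum to $o(1)$ over all $1\le j\le\epsilon K$. ∎

### 5.3 Distant Sets.

**Lemma 5.3.** *Let $H=Ke^{1-\lambda/2}$ and fix $\epsilon>0$. If $\mu\ge1$, then*

$$\sum_{S,T:\ |S\setminus T|>\epsilon K}\mathbb P(Z_S\ge t,\,Z_T\ge t)\le(1+o(1))\,e^H\mu^2 .$$

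*Proof.* Suppose $|S\cap T|=\ell=xK$. The two sums share $m=\binom\ell2$ terms, so their correlation is $\rho=m/N\le x^2$. We claim that

$$\mathbb P(Z_S\ge t,\,Z_T\ge t)\le p^{2/(1+\rho)}.\tag{5}$$

For $\mathcal N$ this is (F4) in dimension one. For $\mathcal R$, expand the symmetric function $\mathbf 1\{z_1+\dots+z_N\ge t\}$ on $\{\pm1\}^N$ as $\sum_{A\subset[N]}c_{|A|}\prod_{a\in A}z_a$. By orthogonality, the left side of (5) equals

$$\sum_k\binom mkc_k^2\le\sum_k\rho^k\binom Nkc_k^2.$$

The last sum is the probability that two $\rho$-correlated sign vectors both have sum at least $t$. So (F4) gives (5).

Since $1/p\le M\le e^{K(\lambda+1)}$, the right side of (5) is at most $p^2\exp\big(\ell(\lambda+1)\frac{2x}{1+x^2}\big)$. The fraction of pairs $(S,T)$ with overlap $\ell$ is at most $\binom K\ell(K/n)^\ell$. So the sum in the lemma, divided by $\mu^2$, is at most

$$\sum_{\ell<(1-\epsilon)K}\binom K\ell e^{\ell(1-\lambda\phi(\ell/K))},\qquad\text{where }\phi(x)=1-\frac{2x}{1+x^2}=\frac{(1-x)^2}{1+x^2}.$$

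For $x\le1/4$ we have $\phi(x)\ge1/2$, so these terms contribute at most $(1+e^{1-\lambda/2})^K\le e^H$. For $1/4<x<1-\epsilon$ we have $\phi(x)\ge\epsilon^2/2$, so these terms contribute at most $(2e)^Ke^{-\epsilon^2K\lambda/8}=o(1)$. ∎

## 6. The Error Term. Proof of Theorem 2.2.

Let $w_n=\min(\sqrt{a_n},\log\lambda)$ and $\Delta_\pm=\frac12\log(K\lambda)\pm w_n$. Then $w_n\to\infty$, and (2) gives $t_{\Delta_\pm}=U+o(a_n\sqrt{K/\log n})$.

### 6.1 Upper Bounds.

We have $\mathbb P(\Psi\ge t)\le\mu$. By Lemma 5.1, $\mu\to0$ at $t=U$ for $\mathcal R$, and at $t=t_{\Delta_-}$ for $\mathcal N$.

### 6.2 Lower Bounds.

Take $\epsilon$ from Lemma 5.2. Call $S$ *good* if $Z_S\ge t$ and $Z_S>Z_T$ for every $T$ at a distance in $(J,\epsilon K]$. Let $X$ count the good sets. Lemma 5.2 says that $\mathbb EX=(1-o(1))\mu$.

Two good sets cannot be at a distance in $(J,\epsilon K]$, since each would be heavier than the other. At most $n^{2J}$ sets lie within distance $J$ of a given set. Suppose that $\mu/n^{2J}\to\infty$. Then Lemma 5.3 gives

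$$\mathbb EX^2\le n^{2J}\mu+(1+o(1))e^H\mu^2=(1+o(1))e^H\mu^2,$$

and therefore

$$\mathbb P(\Psi\ge t)\ge\frac{(\mathbb EX)^2}{\mathbb EX^2}\ge(1-o(1))e^{-H}.\tag{6}$$

Note that $H=\Theta(n^{(3\alpha-1)/2})$, which tends to $0$ for $\alpha<1/3$.

For $\mathcal D=\mathcal N$ and $\alpha\le1/9$, take $\Delta=\Delta_+$. Then $J=0$ and $\mu\to\infty$, so (6) proves the last claim of the theorem.

For the two general lower bounds, take $\Delta=2(1+\kappa)\log^2n$, which is $o(K)$. Lemma 5.1 gives

$$\log\mu\ge\Delta-\log^2n\ge2J\log n+\log^2n,$$

so (6) applies. By (2), $V-t=O((1+\kappa)\sqrt{K\log^3n})$. This finishes the proof when $\alpha<1/3$.

Now let $\alpha\ge1/3$. As a maximum of linear forms of norm $\sqrt N$, the optimum $\Psi$ is convex and $\sqrt N$-Lipschitz in the weights. Comparing (6) with (F5) shows that its median is at least $t-O(K\sqrt{1+H})$. A second use of (F5) gives, w.h.p.,

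$$\Psi\ge t-O(K\sqrt H+K\sqrt\lambda).$$

Here $K\sqrt H=O(K^{3/2}e^{-\lambda/4})=O(\kappa\sqrt K)$. Also $K=O(\kappa\sqrt K)$, because $\alpha>1/5$. The additional loss is thus within the stated error. ∎

## 7. Sharpness of the Error Term. Proof of Theorem 2.3.

The idea is to apply the union bound only to locally optimal sets. For a $K$-set $S$ and any node $v$, put $d(v)=\sum_{i\in S\setminus\{v\}}Z_{vi}$. Exchanging $v\in S$ for $w\notin S$ changes $Z_S$ by $d(w)-d(v)-Z_{vw}$.

W.h.p. all weights are at most $\log n$. In that case an optimal $S$ satisfies $d(w)\le d(v)+\log n$ for all $v\in S$ and $w\notin S$. It therefore satisfies at least one of the events

$$E_{\rm in}=\Big\{d(v)\ge\tfrac32b\ \text{ for all }v\in S\Big\},\qquad E_{\rm out}=\Big\{d(w)\le\tfrac32b+\log n\ \text{ for all }w\notin S\Big\}.$$

Fix $S$ and let $E=E_{\rm in}\cup E_{\rm out}$. Put $\gamma=t/N$, and let $\mathbb Q$ be the probability measure with density proportional to $e^{\gamma Z_S}$. Since $\mathbb Ee^{\gamma Z_S}\le e^{\gamma^2N/2}$,

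$$\mathbb P(\Psi\ge t)\le o(1)+M\,\mathbb P(Z_S\ge t,\,E)\le o(1)+Me^{-\gamma t+\gamma^2N/2}\,\mathbb Q(E)=o(1)+e^\Delta\,\mathbb Q(E).\tag{7}$$

Under $\mathbb Q$ the weights are still independent. Those inside $S$ are normal or $\pm1$-valued, with mean $\gamma+O(\gamma^3)$ and variance $1+O(\gamma^2)$. The others keep their original distribution.

**Inside nodes.** For $v\in S$, (2) shows that $d(v)$ has $\mathbb Q$-mean $2b(1+O(1/\lambda))$. The level $\frac32b$ is thus $\frac12\sqrt\lambda+O(\lambda^{-1/2})$ standard deviations below the mean. By (F6),

$$\mathbb Q\big(d(v)<\tfrac32b\big)\ge c_1\lambda^{-1/2}e^{-\lambda/8}$$

for a constant $c_1>0$ that does not depend on $\Delta$. Each weight enters at most two of the degrees $d(v)$, so (F7) gives

$$\mathbb Q(E_{\rm in})\le\exp\big(-\tfrac12c_1K\lambda^{-1/2}e^{-\lambda/8}\big).$$

**Outside nodes.** The variables $d(w)$, $w\notin S$, are independent, with mean $0$ and variance $K$. The level $\frac32b+\log n$ is $\frac32\sqrt\lambda+O(\lambda^{-1/2})$ standard deviations above the mean. By (F6), for a constant $c_2>0$,

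$$\mathbb Q(E_{\rm out})\le\exp\big(-c_2(n-K)\lambda^{-1/2}e^{-9\lambda/8}\big).$$

Both exponents have order $\kappa/\sqrt\lambda$. Hence $\mathbb Q(E)\le2\exp(-2c_3\kappa/\sqrt\lambda)$ for a constant $c_3>0$ that does not depend on $\Delta\in[0,K]$.

Take $\Delta=c_3\kappa/\sqrt\lambda$. This is at most $K$, and it tends to infinity because $\alpha>1/9$. Then (7) gives $\mathbb P(\Psi\ge t_\Delta)\le o(1)+2e^{-\Delta}=o(1)$. Finally, (2) gives $V-t_\Delta=\Theta(\kappa\sqrt K/\log n)$. ∎

**Remark 7.1.** The lower bounds in [EG] rest on the proposition in Section 5 of that paper. Its proof asserts that, for $\gamma\sim2\sqrt{\lambda/K}$, the large overlaps $\ell\le K-1$ contribute $o(1)$ to

$$\sum_\ell\binom K\ell\binom{n-K}{K-\ell}M^{-1}\exp\Bigg(\gamma^2\frac{N\binom\ell2}{N+\binom\ell2}\Bigg).$$

At $\gamma=V/N$, however, the single term $\ell=K-1$ equals $K(n-K)M^{-1/(K-1)}=\Theta(K^2)$. Such nearby pairs are the reason for the truncation in Section 6.2. The proof of the main theorem in Section 4 never has to count them.
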